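# White noise approximation of small Hölder densities with application to the threshold for asymptotic equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Le Cam distance between density estimation on $[0,1]^d$ and Gaussian white noise is studied for Hölder densities whose lower bound $\varepsilon$ tends to zero. Its order is determined up to logarithmic factors in every dimension and for every Hölder exponent $\beta>d/2$, without any flatness condition. So far, the dependence on $\varepsilon$ was known for $d=1$ and $\beta\le1$. The distance splits into two regimes. The first extends the known formula, while the second is caused by densities which rise steeply from their minimum and prevails at high smoothness. The upper bound rests on a localization whose bandwidth shrinks with the density. As a consequence, the critical exponent $a^*$ is identified such that, for $\varepsilon=n^{-a}$, asymptotic equivalence holds if $a<a^*$ and fails if $a>a^*$. No degree of smoothness permits lower bounds below $n^{-2/3}$ in dimension one, or below $n^{-1/2}$ in higher dimensions.

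## 1. Introduction

Nussbaum (1996) proved that density estimation on the unit interval is asymptotically equivalent to a Gaussian white noise model if the densities have Hölder smoothness $\beta>1/2$ and are bounded away from zero. Brown and Zhang (1998) showed that the smoothness condition is necessary, and Brown, Carter, Low and Zhang (2004) constructed explicit equivalence mappings. For regression in several variables, see Reiß (2008) and Jirak, Meister and Rohde (2026). The role of the lower bound is less well understood. Patschkowski and Rohde (2016) observed that the variance of a kernel estimator is proportional to the local mass of the density. For $\beta\le2$, this allows the bandwidth to be reduced to $(f(x)/n)^{1/(2\beta+d)}$, until $f(x)$ reaches the breakpoint $n^{-\beta/(\beta+d)}$. Ray and Schmidt-Hieber (2019) proved for $d=1$ that equivalence fails on parameter spaces which contain neighborhoods of densities reaching this breakpoint. Above it, Ray and Schmidt-Hieber (2018) found that the squared Le Cam distance has the order

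$$
1\wedge n^{\frac{1-2\beta}{2\beta+1}}\sup_f\int_0^1f(x)^{-\frac{2\beta+3}{2\beta+1}}\,dx,\qquad \tfrac12<\beta\le1. \tag{1.1}
$$

They name $\beta\le1$ as their main restriction, and explain that their Haar coupling extends neither to higher smoothness nor to higher dimensions. Their lower bound holds for all $\beta$ and is formulated for flat densities, whose derivatives are small wherever the density is small. Mariucci (2016) admits a small factor in the density, provided it is known. How small an unknown Hölder density may be has thus remained open for $\beta>1$ and for $d\ge2$.

In this article, we answer the question on ordinary Hölder balls. For densities bounded below by $\varepsilon$, the squared distance is, up to logarithmic factors,

$$
1\wedge\Big(n^{-\frac{2\beta-d}{2\beta+d}}\varepsilon^{-\frac{2\beta+3d}{2\beta+d}}+n^{-\frac{2\beta-d+1}{2\beta+d-1}}\varepsilon^{-2}\Big).
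$$

The first term is the analog of (1.1). The second one is absent for flat densities, and it shows that (1.1) is false on Hölder balls of high order. We deduce the critical exponent for asymptotic equivalence at all $\beta$ and $d$. Dimension one needs a separate argument, because there is a range of $\varepsilon$ in which the distance tends to zero only logarithmically.

The starting point is the density-dependent bias-variance trade-off of Patschkowski and Rohde (2016). We use it to decide on which dyadic cubes a pilot estimator can still be wrong. Without flatness, the density may vary by a power of $n$ within such a cube. We therefore cut the cube further, according to the size of the density and of the possible error. The resulting cells have no geometric regularity, so the Poisson and Gaussian likelihoods are compared by a coupling which is valid for an arbitrary intensity.

Several tools are adapted from earlier work. Sample splitting and the coupling of likelihoods go back to Nussbaum (1996), and the Poissonization step follows Low and Zhou (2007). The coupling uses transport along a Gaussian interpolation as in Ledoux, Nourdin and Peccati (2015) and Bonis (2020); see also Zhai (2018). Its ordering of scales is in the spirit of Komlós, Major and Tusnády (1975). The pilot is a minimum distance estimator of the type of Yatracos (1985), and the count of steep cubes is an elementary case of the ideas in Yomdin and Comte (2004). The use of many tests with unequal prior weights in the lower bound is due to Ray and Schmidt-Hieber (2018).

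Section 2 fixes the notation. Lower and upper bounds on the distance are stated in Section 3, and Section 4 treats the equivalence threshold. All proofs are given in Section 5.

## 2. Preliminaries and notation

Let $\ell$ be the largest integer strictly below $\beta$. For a function $g$ on $[0,1]^d$, we write $\|g\|_\beta\le L$ if its partial derivatives up to order $\ell$ are bounded by $L$, and those of order $\ell$ are $(\beta-\ell)$-Hölder with constant $L$. Let $\mathcal H(\beta,L)$ be the set of strictly positive probability densities with $\|f\|_\beta\le L$, and put

$$
\Theta_\varepsilon=\{f\in\mathcal H(\beta,L):f\ge\varepsilon\},\qquad 0<\varepsilon\le1/4 .
$$

Three experiments are considered on a parameter space $\Theta\subset\mathcal H(\beta,L)$. In $\mathcal D_n$, one observes $n$ independent variables with density $f$. In $\mathcal P_\tau$, one observes a Poisson process with intensity $\tau f$. In $\mathcal G_\tau$, the observation is

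$$
dY=2\sqrt f\,dx+\tau^{-1/2}dW,
$$

where $W$ is white noise on $[0,1]^d$. The deficiency of $\mathcal E=(P_f)$ with respect to $\mathcal F=(P'_f)$ is $\delta(\mathcal E,\mathcal F)=\inf_K\sup_f\|KP_f-P'_f\|_{TV}$, the infimum running over Markov kernels. The Le Cam distance $\Delta$ is the larger of the two deficiencies. We abbreviate

$$
\Delta_n(\Theta)=\Delta(\mathcal D_n,\mathcal G_n)\vee\Delta(\mathcal P_n,\mathcal G_n),
$$

and let $\delta_n(\Theta)$ be the smallest of the four deficiencies involved. Both quantities increase with $\Theta$.

The squared Hellinger distance $H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$ dominates the squared total variation distance, is subadditive over products, and decreases under Markov kernels. In $\mathcal P_\tau$ and $\mathcal G_\tau$, the observations on disjoint sets are independent, and those on a set $U$ under $f$ and $g$ satisfy

$$
H^2\le\tau\int_U(\sqrt f-\sqrt g)^2. \tag{2.1}
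$$

By sufficiency, $\mathcal P_{\tau+\tau'}$ is equivalent to $\mathcal P_\tau\otimes\mathcal P_{\tau'}$, and likewise for $\mathcal G$. Chernoff's bound for a Poisson variable $X$ with mean $\mu$ gives

$$
\mathbb P(|\sqrt X-\sqrt\mu|>z)\le2e^{-z^2}. \tag{2.2}
$$

Lebesgue measure is denoted by $|\cdot|$, the Euclidean norm by $\|\cdot\|$, and the $L^4$-norm of a random variable by $\|\cdot\|_4$. Constants $c,C$ and those hidden in $\lesssim,\asymp$ depend on $(\beta,d,L)$ only, unless stated otherwise. The same applies to $n_0$, and $n\ge n_0$ throughout. We set $N=n/\log n$.

The side length of a dyadic cube $Q$ is written $r=r_Q$. The infimum and supremum over $Q$ of the density under consideration are $m_Q$ and $M_Q$. Let $\nu$ be the dimension of the space of polynomials of degree at most $\ell$, and $T_Qg$ the Taylor polynomial of degree $\ell$ at the lower corner of $Q$. We fix $C_0$ such that

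$$
\sup_Q|g-T_Qg|\le(C_0-\nu)r^\beta\qquad\text{whenever }\|g\|_\beta\le2L. \tag{2.3}
$$

Derivatives of order $k\le\ell$ of $g-T_Qg$ are $O(r^{\beta-k})$ on $Q$. Finally, by the Remez inequality [Brudnyi and Ganzburg (1973)], there is $c_*>0$ such that for every cube $E$ and every polynomial $P$ of degree at most $\ell$,

$$
\big|\{x\in E:|P(x)|\ge c_*\sup\nolimits_E|P|\}\big|\ge|E|/2. \tag{2.4}
$$

## 3. New deficiency bounds, Gaussian approximation of small densities

The results are expressed through the two rates

$$
R^\circ_n(\varepsilon)=\varepsilon^{-2}\Big(\frac\varepsilon n\Big)^{\frac{2\beta-d}{2\beta+d}},\qquad
R^\partial_n(\varepsilon)=\varepsilon^{-2}\,n^{-\frac{2\beta-d+1}{2\beta+d-1}},
$$

of which the second is used for $\beta>d/2$ only.

### 3.1. New lower bound

**Theorem 3.1 (Lower bound).** *For every $\beta>0$ there is $L_0(\beta,d)$ such that the following holds for $L\ge L_0$, $n\ge n_0$ and $0<\varepsilon\le1/4$.*

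(i) *$\delta_n(\Theta_\varepsilon)^2\ge c\,(1\wedge R_n^\circ(\varepsilon))$.*

(ii) *If $\beta>d/2$, then*

$$
\delta_n(\Theta_\varepsilon)^2\ge c\begin{cases}1\wedge R_n^\partial(\varepsilon)(\log n)^{-3},&d\ge2,\\ (\log n)^{-2}\wedge R_n^\partial(\varepsilon)(\log n)^{-3},&d=1.\end{cases}
$$

(iii) *If $d=1$ and $\varepsilon\le n^{-2/3}$, then $\delta_n(\Theta_\varepsilon)\ge c$.*

**Remark 3.2.** The three bounds come from a density with a plateau at height $2\varepsilon$, a density growing linearly from a face of the cube, and a density with a quadratic minimum in the interior. The last two are not flat. For $\beta\le d/2$ one has $R_n^\circ(\varepsilon)\ge1$, so equivalence fails for every $\varepsilon$. From now on, $\beta>d/2$.

### 3.2. Localization at a density-dependent bandwidth

On a cube of side $r$, a local estimator has squared bias of order $r^{2\beta}$ and variance at most of order $M_Q/(nr^d)$. Comparing the two, with a truncation at the breakpoint, is the rule of Patschkowski and Rohde (2016). It leads to the following notion, in which $C_*\ge1$ is the constant of Lemma 5.4.

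**Definition 3.3 (Unresolved cubes).** A dyadic cube $Q$ is *unresolved* for $f$ if

$$
n\,r_Q^{2\beta+d}\le C_*\,(M_Q+r_Q^\beta)\log n .
$$

We put

$$
\Phi_n(f)=\sum_{Q\text{ unresolved}}\Big(\frac{r_Q^\beta}{m_Q}\Big)^2 .
$$

The series converges because $2\beta>d$. Its terms are squared relative errors. The attainable accuracy $r_Q^\beta$ is governed by the maximum of $f$ on the cube, while the quality of the Gaussian approximation is governed by the minimum.

**Theorem 3.4 (Density-dependent upper bound).** *For $\beta>d/2$ and every $\Theta\subset\mathcal H(\beta,L)$,*

$$
\Delta_n(\Theta)^2\le C(\log n)^4\sup_{f\in\Theta}\Phi_n(f).
$$

Maximizing $\Phi_n$ over $\Theta_\varepsilon$ gives the counterpart of Theorem 3.1.

**Theorem 3.5 (Order of the Le Cam distance).** *Let $\beta>d/2$, $L\ge L_0$ and $R_n=R_n^\circ(\varepsilon)+R_n^\partial(\varepsilon)$. For $n\ge n_0$ and $0<\varepsilon\le1/4$,*

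$$
c\,(\log n)^{-3}(1\wedge R_n)\le\delta_n(\Theta_\varepsilon)^2\le\Delta_n(\Theta_\varepsilon)^2\le C(\log n)^6R_n .
$$

#### 3.2.1. Flat densities

Following Ray and Schmidt-Hieber (2018), call $f$ *flat* if $|\partial^kf|\le Lf^{1-|k|/\beta}$ for $1\le|k|\le\ell$. In this case the second regime disappears.

**Corollary 3.6.** *If $\beta>d/2$ and all members of $\Theta\subset\mathcal H(\beta,L)$ are flat, then*

$$
\Delta_n(\Theta)^2\le C(\log n)^5\,n^{-\frac{2\beta-d}{2\beta+d}}\sup_{f\in\Theta}\int f^{-\frac{2\beta+3d}{2\beta+d}} .
$$

For $d=1$ and all $\beta>1/2$, this is the expression in the lower bound of Ray and Schmidt-Hieber (2018, Theorem 3), up to the logarithmic factor. For $\beta\le1$, their upper bound has no such factor.

## 4. Application to the threshold for asymptotic equivalence

Define

$$
a^*=\begin{cases}\min\Big\{\dfrac{2\beta-1}{2\beta+3},\dfrac23\Big\},&d=1,\\[3mm]
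\min\Big\{\dfrac{2\beta-d}{2\beta+3d},\dfrac{2\beta-d+1}{2(2\beta+d-1)}\Big\},&d\ge2.\end{cases}
$$

**Theorem 4.1 (Equivalence threshold).** *Let $\beta>d/2$, $L\ge L_0$ and $\varepsilon_n=n^{-a}$ with $a>0$. If $a<a^*$, then $\Delta_n(\Theta_{\varepsilon_n})\to0$. If $a>a^*$, then $\liminf_n\delta_n(\Theta_{\varepsilon_n})>0$.*

The regimes are as follows.

| Dimension | Smoothness | $a^*$ | Least favorable shape |
|---|---|---|---|
| $d=1$ | $\beta\le9/2$ | $\frac{2\beta-1}{2\beta+3}$ | plateau |
| $d=1$ | $\beta>9/2$ | $\frac23$ | quadratic minimum |
| $d\ge2$ | $(2\beta-d)(2\beta-d+1)\le8\beta$ | $\frac{2\beta-d}{2\beta+3d}$ | plateau |
| $d\ge2$ | $(2\beta-d)(2\beta-d+1)>8\beta$ | $\frac{2\beta-d+1}{2(2\beta+d-1)}$ | linear growth from a face |

**Remark 4.2.** (i) The exponent suggested by (1.1) tends to $1$ as $\beta\to\infty$. The true exponent never exceeds $2/3$ for $d=1$, and stays below $1/2$ for $d\ge2$.

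(ii) For $d=1$, $\beta>5/2$ and $1/2<a<a^*$, the experiments are equivalent, but their distance is at least $c/\log n$ by Theorem 3.1(ii). The reason is that a linearly vanishing density spreads its Fisher information evenly over about $\log n$ scales, and only a few of these are non-Gaussian. This effect is familiar from almost smooth parametric families [Ibragimov and Has'minskii (1981)]. For $d\ge2$, the errors along a face add up and destroy equivalence.

(iii) We do not determine the exact logarithmic factors, nor the behavior at $a=a^*$ in every regime.

## 5. Lemmas 5.1–5.8, proofs of the theorems

The first two lemmas compare Poisson and Gaussian observations under an arbitrary intensity.

**Lemma 5.1.** *Let $\lambda$ be a measure on a Borel set $B\subset[0,1]^d$ with $\lambda(B)\le n$, and let $v:B\to\mathbb R^k$ be measurable with $\|v\|\le1$. There is a coupling of a Poisson process $\Pi$ with intensity $\lambda$ and a white noise $W$ with control measure $\lambda$ such that $Z=\Pi-\lambda$ satisfies*

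$$
\|Z(\theta\cdot v)-W(\theta\cdot v)\|_4\le C(\log n)^{3/2}\|\theta\|\qquad\text{for all }\theta\in\mathbb R^k .
$$

*The constant is absolute.*

*Proof.* The eigenvalues of $A=\int vv^\top d\lambda$ are at most $n$. Let $E_0$ be the sum of the eigenspaces with eigenvalue below $2$. For $1\le j\le\log_2n$, let $E_j$ be the sum of those with eigenvalue in $[2^j,2^{j+1})$. Write $v_j,\theta_j$ for the projections onto $E_j$, and put $v^j=\sum_{i\ge j}v_i$.

For $s\in[0,1]$, let $X_s=S_s+Y_s$. Here $S_s$ is the compensated integral of $v$ with respect to a Poisson process of intensity $(1-s)\lambda$, and $Y_s$ is an independent $\mathcal N(0,I+sA)$ vector. Differentiation of the characteristic function and Taylor's formula give, for $F\in C_c^\infty(\mathbb R^k)$,

$$
\frac d{ds}\mathbb EF(X_s)=-\int\!\!\int_0^1\frac{(1-\tau)^2}2\,\mathbb E\,\partial_v^3F(X_s+\tau v)\,d\tau\,d\lambda .
$$

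By telescoping,

$$
\partial_v^3=\sum_j\big(\partial_{v^j}^3-\partial_{v^{j+1}}^3\big)=\sum_j\sum_{(\xi,\xi')}\partial_\xi\partial_{\xi'}\partial_{v_j},
$$

where $(\xi,\xi')$ runs through $(v^j,v^j)$, $(v^j,v^{j+1})$ and $(v^{j+1},v^{j+1})$.

Put $\langle z,z'\rangle_s=z^\top(I+sA)^{-1}z'$ and $\mathcal E(z)=\exp(\langle z,Y_s\rangle_s-\frac12\langle z,z\rangle_s)$. Then $\mathbb EG(X_s+z)=\mathbb E[G(X_s)\mathcal E(z)]$ for bounded $G$. Differentiating this identity twice in $z$, we obtain

$$
\frac d{ds}\mathbb EF(X_s)=\mathbb E[\nabla F(X_s)\cdot V_s],\qquad
V_s=-\sum_j\sum_{(\xi,\xi')}\int_0^1\frac{(1-\tau)^2}2\int v_j\,(\partial_\xi\partial_{\xi'}\mathcal E)(\tau v)\,d\lambda\,d\tau. \tag{5.1}
$$

Let $I_m$ be the multiple Wiener integrals of the isonormal process $z\mapsto\langle z,Y_s\rangle_s$. Then

$$
\partial_\xi\partial_{\xi'}\mathcal E(z)=\sum_{m\ge0}\frac1{m!}I_{m+2}(\xi\otimes\xi'\otimes z^{\otimes m}).
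$$

Hypercontractivity [Janson (1997), Theorem 5.10] gives $\|I_m(T)\|_4\le3^{m/2}\sqrt{m!}\,\|T\|_s$, where $\|\cdot\|_s$ is the tensor norm induced by $\langle\cdot,\cdot\rangle_s$. We therefore have to bound

$$
T=\int(\theta\cdot v_j)\,\xi\otimes\xi'\otimes(\tau v)^{\otimes m}\,d\lambda .
$$

Set $\gamma_s=n/(1+sn)$. Since $\xi$ is a spectral projection of $v$, we have $\int\langle z,\xi\rangle_s^2d\lambda\le\gamma_s\langle z,z\rangle_s$ for all $z$. By duality, the map $\varphi\mapsto\int\varphi\,\xi\,d\lambda$ from $L^2(\lambda)$ has norm at most $\sqrt{\gamma_s}$. Apply this to each coordinate of the remaining tensor factors. As $\langle v,v\rangle_s\le1$ and $\langle\xi',\xi'\rangle_s\le2/(1+s2^j)$,

$$
\|T\|_s^2\le\gamma_s\,\frac2{1+s2^j}\int(\theta\cdot v_j)^2d\lambda\le\gamma_s\,\frac{2^{j+2}}{1+s2^j}\|\theta_j\|^2\le4\gamma_s^2\|\theta_j\|^2 .
$$

The series $\sum_m3^{m/2}\sqrt{(m+2)!}/m!$ converges. Hence

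$$
\|\theta\cdot V_s\|_4\le C\gamma_s\sum_j\|\theta_j\|\le C\gamma_s\sqrt{\log n}\,\|\theta\|.
$$

By (5.1), the laws of $X_s$ solve the continuity equation with the Borel velocity field $b_s(x)=\mathbb E[V_s\mid X_s=x]$. They are weakly continuous in $s$, and $\int_0^1\mathbb E\|b_s(X_s)\|^4ds<\infty$. Under these conditions, the superposition principle [Ambrosio, Gigli and Savaré (2008), Theorem 8.2.1] provides a process $\tilde X$ with the same one-dimensional marginals and $\tilde X_1-\tilde X_0=\int_0^1b_s(\tilde X_s)\,ds$. Since $\int_0^1\gamma_s\,ds=\log(1+n)$, the inequalities of Minkowski and Jensen yield

$$
\|\theta\cdot(\tilde X_1-\tilde X_0)\|_4\le C(\log n)^{3/2}\|\theta\|.
$$

Finally, $\tilde X_0$ and $\tilde X_1$ have the laws of $Z(v)$ and $W(v)$, each plus an independent standard normal vector. Glue these representations to $(\tilde X_0,\tilde X_1)$. The two normal vectors contribute at most $C\|\theta\|$. ∎

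**Lemma 5.2.** *Let $\lambda,v$ be as above and $\eta>0$. Let $\mathcal U$ be a set of functions $u:B\to(-1,\infty)$ with $\int u^2d\lambda\le1$, each satisfying $\sup_B|u-\theta\cdot v|\le\eta/\sqrt n$ for some $\theta$ with $\|\theta\|\le\eta$. Let $P_u$ be the Poisson law with intensity $(1+u)\lambda$. Let $G_u$ be the law of $\varphi\mapsto W(\varphi)+\int\varphi w\,d\lambda$, where $w=2(\sqrt{1+u}-1)$. Then there are Markov kernels $K,K'$ such that*

$$
H^2(KP_u,G_u)+H^2(K'G_u,P_u)\le C\eta^2(\log n)^3\qquad\text{for all }u\in\mathcal U.
$$

*Proof.* We may assume $\eta\le1/4$, so that $|u|\le2\eta\le1/2$. On the space of Lemma 5.1, the likelihood ratios with respect to $u=0$ are given by

$$
\log\Lambda_P=Z(\log(1+u))+\int(\log(1+u)-u)\,d\lambda,\qquad\log\Lambda_G=W(w)-\tfrac12\int w^2d\lambda .
$$

The deterministic terms differ by at most $C\int|u|^3d\lambda\le C\eta$. Both $\log(1+u)-\theta\cdot v$ and $w-\theta\cdot v$ are $O(\eta)$ in $L^2(\lambda)$ and in the supremum norm. Since $\mathbb EZ(g)^4=3(\int g^2d\lambda)^2+\int g^4d\lambda$, Lemma 5.1 gives

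$$
\|\log\Lambda_P-\log\Lambda_G\|_4\le C\eta(\log n)^{3/2}.
$$

Moreover, $\mathbb E\Lambda_P^2=\exp\int u^2d\lambda$ and $\mathbb E\Lambda_G^2=\exp\int w^2d\lambda$ are bounded. By the Cauchy–Schwarz inequality,

$$
\mathbb E(\sqrt{\Lambda_P}-\sqrt{\Lambda_G})^2\le\tfrac14\,\mathbb E\big[(\Lambda_P+\Lambda_G)\log^2(\Lambda_P/\Lambda_G)\big]\le C\eta^2(\log n)^3 .
$$

Let $K$ be the conditional law of $W$ given $\Pi$. The probability measures $\Lambda_P\,d\mathbb P$ and $\Lambda_G\,d\mathbb P$ have $W$-marginals $KP_u$ and $G_u$, so the last display bounds $H^2(KP_u,G_u)$. For $K'$, exchange the roles of $\Pi$ and $W$. ∎

We turn to the localization. For $f_0\in\Theta$, let $\mathcal N(f_0)$ consist of all $f\in\Theta$ such that, for every dyadic cube $Q$ and every $t>0$,

$$
\big|\{x\in Q:f_0(x)\le t,\ |f(x)-f_0(x)|>3C_0r^\beta\}\big|\le C_1\frac{t+r^\beta}{Nr^{2\beta}}. \tag{5.2}
$$

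**Lemma 5.3.** *If $C_1\ge1$ is large enough, then each of $\mathcal P_{n/2}$ and $\mathcal G_{n/2}$ admits an estimator $\hat f$ with countably many values in $\Theta$ such that $\mathbb P_f(f\notin\mathcal N(\hat f))\le n^{-2}$ for all $f\in\Theta$.*

*Proof.* Condition (5.2) is void if $r^\beta\le1/n$, and it suffices to treat $t\le L$. For $r^\beta>1/n$, put $\rho=C_0r^\beta$. Round the coefficients of the Taylor polynomials in (2.3) to multiples of $1/n$. This gives at most $n^C$ polynomials such that every $g$ with $\|g\|_\beta\le2L$ is within $\rho$ of one of them on $Q$. Let $\mathcal S$ consist of all sets of positive measure of the form

$$
S=\{x\in Q:P(x)\le k\rho,\ P'(x)>2\rho\},
$$

with such $Q$, such polynomials $P,P'$, and integers $1\le k\le Cn$. The cardinality of $\mathcal S$ is polynomial in $n$.

In the Poisson and the Gaussian model, respectively, define

$$
V_S=\sqrt{\Pi(S)},\quad\mu_S(g)=\Big(\frac n2\int_Sg\Big)^{1/2};\qquad
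V_S=\sqrt{\frac n{2|S|}}\,\frac{Y(S)}2,\quad\mu_S(g)=\sqrt{\frac n{2|S|}}\int_S\sqrt g .
$$

By (2.2) or the Gaussian tail bound, $\max_S|V_S-\mu_S(f)|\le C'\sqrt{\log n}$ with probability at least $1-n^{-2}$. Enumerate a countable uniformly dense subset of $\Theta$. Let $\hat f$ be its first element with $\max_S|V_S-\mu_S(\hat f)|\le2C'\sqrt{\log n}$, or a fixed element if there is none. On the above event such an element exists, and $|\mu_S(f)-\mu_S(\hat f)|\le3C'\sqrt{\log n}$ for all $S$.

Fix $Q$, $t$ and a sign. Choose $P$ approximating $\hat f$, $P'$ approximating $\pm(f-\hat f)$, and $k=\lceil t/\rho\rceil+1$. The resulting set $S$ contains $\{\hat f\le t,\ \pm(f-\hat f)>3\rho\}\cap Q$. On $S$, we have $\hat f\le t+3\rho$ and $\pm(f-\hat f)>\rho$. In both models, concavity of the square root implies

$$
|\mu_S(f)-\mu_S(\hat f)|\ge\sqrt{n|S|/2}\,\big(\sqrt{t+4\rho}-\sqrt{t+3\rho}\big).
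$$

Hence $|S|\lesssim(t+\rho)/(N\rho^2)$. Adding the bounds for the two signs proves (5.2). ∎

Fix $f_0$ and define the continuous function

$$
\omega(x)=\sup_{f\in\mathcal N(f_0)}|f(x)-f_0(x)|.
$$

The next lemma shows that $\omega$ obeys the density-dependent trade-off, and that it is large on small sets only.

**Lemma 5.4.** *There are $C_2\ge2L$ and $C_*\ge1$ such that the following holds for every dyadic cube $Q$.*

(i) *If $\omega(x)>C_2r^\beta$ and $E$ is any cube with $x\in E\subset Q$, then $Nr^{2\beta}|E|\le C_*(\sup_Ef_0+r^\beta)$. In particular, $Q$ is unresolved for $f_0$.*

(ii) *For every $t>0$, $\;|\{x\in Q:f_0(x)\le t,\ \omega(x)>C_2r^\beta\}|\lesssim(t+r^\beta)/(Nr^{2\beta})$.*

*Proof.* (i) Choose $e\in\mathcal N(f_0)-f_0$ with $|e(x)|>C_2r^\beta$. By (2.3) and (2.4), $|e|\ge(c_*(C_2-C_0)-C_0)r^\beta$ on half of $E$. For large $C_2$, this exceeds $3C_0r^\beta$. Now apply (5.2) with $t=\sup_Ef_0$.

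(ii) Let $B$ be the set in question and $\mu$ the right-hand side of (5.2). For $x\in B$, choose $e_x\in\mathcal N(f_0)-f_0$ with $|e_x(x)|>C_2r^\beta$. By continuity, countably many functions suffice, so the choice can be made measurable. Suppose that $|B|>(\nu+1)^2\mu$, and draw $x_0,\dots,x_\nu$ independently and uniformly from $B$. For $i\ne j$, (5.2) gives

$$
\mathbb P\big(|e_{x_i}(x_j)|>3C_0r^\beta\big)\le\mu/|B|.
$$

Thus there is a configuration in which none of these events occurs. The matrix with entries $(T_Qe_{x_i})(x_j)$ then has diagonal entries of modulus above $(C_2-C_0)r^\beta$, and all other entries have modulus at most $4C_0r^\beta$. If $C_2>(4\nu+1)C_0$, it is strictly diagonally dominant and has rank $\nu+1$. This is impossible, since the polynomials lie in a space of dimension $\nu$. ∎

A *cell* is a nonempty set of the form

$$
B=Q\cap\{t\le f_0<2t\}\cap\{C_2r^\beta<\omega\le C_2(2r)^\beta\},
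$$

with $Q$ a dyadic cube of side $r$ and $t$ an integer power of $2$. The cells partition $\{\omega>0\}$. We call $(r^\beta/t)^2$ the *weight* of $B$. By Lemma 5.4(i) and a geometric summation over $t>m_Q/2$,

$$
\text{the cells belonging to }Q\text{ have total weight}\lesssim(r^\beta/m_Q)^2\,\mathbf 1\{Q\text{ unresolved}\}. \tag{5.3}
$$

**Lemma 5.5.** *Let $U$ be a Borel set. Restrict $\mathcal P_{n/2}$ and $\mathcal G_{n/2}$ to the observations on $U$ and to the parameter space $\mathcal N(f_0)$. Their squared Le Cam distance is at most $C(\log n)^4$ times the total weight of the cells meeting $U$.*

*Proof.* We may assume that all these weights are at most one. Fix such a cell $B$, and put $\lambda=\frac n2f_0\,dx$, $e=f-f_0$ and $u=e/f_0$. After a known linear transformation of $Y$, the observations on a subset of $B$ have the laws $P_u$ and $G_u$ of Lemma 5.2. By Lemma 5.4(ii),

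$$
\int_B(\omega/f_0)^2d\lambda\lesssim nr^{2\beta}|B|/t\lesssim\log n .
$$

We can therefore split $B\cap U$ into $O(\log n)$ pieces, on each of which $\int u^2d\lambda\le1$ for all $f\in\mathcal N(f_0)$.

To construct $v$, expand $e$ on $Q$ as

$$
e=T_Qe+\sum_{i=1}^I\sum_{Q'}(T_{Q'}e-T_{Q''}e)\mathbf 1_{Q'}+O(r^\beta2^{-I\beta}).
$$

Here $Q'$ runs through the dyadic subcubes of side $2^{-i}r$, and $Q''$ is the parent of $Q'$. We have $|T_Qe|\lesssim r^\beta$ on $B$, and $|T_{Q'}e-T_{Q''}e|\lesssim r^\beta2^{-i\beta}$ on $Q'$.

By Auerbach's lemma, the polynomials restricted to any bounded set have a basis of supremum norm one, in which all coefficients are bounded by the supremum norm. Choose such bases on $B$ and on each $Q'$, and extend the latter by zero. Put $\sigma=(2\beta-d)/4$. Let $v$ list all these basis functions, those of generation $i$ multiplied by $2^{-i\sigma}$, and all of them multiplied by $ct/f_0$. For small $c$, we have $\|v\|\le1$ on $B$, uniformly in $I$. The expansion represents $u$ as $\theta\cdot v+O(2^{-I\beta}r^\beta/t)$, with

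$$
\|\theta\|^2\lesssim(r^\beta/t)^2\sum_{i\ge0}2^{i(d+2\sigma-2\beta)}\lesssim(r^\beta/t)^2 .
$$

For large $I$, Lemma 5.2 applies to each piece with $\eta=Cr^\beta/t$.

Use the resulting kernels independently on all cells with $r\ge2^{-J}$, which are finite in number. On the rest of $U$, generate the data under $f_0$. By (2.1), this adds at most $Cn2^{-2J\beta}/\min f_0$ to $H^2$. Sum over the pieces and let $J\to\infty$. ∎

**Lemma 5.6.** (i) *Let $\Delta_{\rm loc}$ be the supremum over $f_0\in\Theta$ of the distance between $\mathcal P_{n/2}$ and $\mathcal G_{n/2}$ on $\mathcal N(f_0)$. Then $\Delta(\mathcal P_n,\mathcal G_n)\le2\Delta_{\rm loc}+2n^{-2}$.*

(ii) *Suppose that a density estimator $\hat f$ in $\mathcal P_{n/2}$ satisfies $\int(\hat f-f)^2/f\le\chi^2$ with probability at least $1-n^{-2}$, for every $f\in\Theta$. Then $\Delta(\mathcal D_n,\mathcal P_n)\lesssim\chi\sqrt{\log n}+n^{-2}$.*

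*Proof.* (i) Compare $\mathcal P_{n/2}\otimes\mathcal P_{n/2}$ with $\mathcal P_{n/2}\otimes\mathcal G_{n/2}$ as follows. Compute the estimator of Lemma 5.3 from the common factor, and apply a nearly optimal kernel for $\mathcal N(\hat f)$ to the other factor. In either direction, the error is at most $\Delta_{\rm loc}+n^{-2}$. The comparison of $\mathcal P_{n/2}\otimes\mathcal G_{n/2}$ with $\mathcal G_{n/2}\otimes\mathcal G_{n/2}$ is the same, with the Gaussian estimator.

(ii) Put $m=\lceil4\sqrt{n\log n}\rceil$. By (2.2), $\delta(\mathcal D_n,\mathcal P_{n-m})$ and $\delta(\mathcal P_{n+m},\mathcal D_n)$ are at most $n^{-2}$. Since thinning reduces the intensity without error, it remains to bound $\delta(\mathcal P_{n-m},\mathcal P_{n+m})$. Write $\mathcal P_{n-m}$ as $\mathcal P_{n/2}\otimes\mathcal P_{n/2-m}$. Compute $\hat f$ from the first factor, and add a Poisson process of intensity $2m\hat f$ to the second. By (2.1), the squared Hellinger distance of the result from the law with intensity $(n/2+m)f$ is at most

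$$
\int\frac{4m^2(\hat f-f)^2}{(n/2+m)f}.
$$

This is $O(\chi^2\log n)$ outside an event of probability $n^{-2}$. ∎

The following lemma serves to count the cubes on which a density is steep.

**Lemma 5.7.** *Let $s>1$, and let $g$ be a function on $[0,1]$ with $\|g\|_s\le L$. For all $F,\sigma>0$,*

$$
\int_0^1|g'|\,\mathbf 1\{|g|\le F,\ |g'|\ge\sigma\}\le C(s,L)\,F\,\big(1+\sigma^{-1/(s-1)}\big).
$$

*Proof.* Split $[0,1]$ into $O(1+\sigma^{-1/(s-1)})$ intervals, on each of which $g'$ is within $\sigma/4$ of a polynomial $P$ of bounded degree. Within such an interval, $\{|P|\ge3\sigma/4\}$ contains $\{|g'|\ge\sigma\}$ and has a bounded number of components. The function $g$ is monotone on each component, so each contributes at most $2F$. ∎

The last lemma bounds the deficiencies from below by the skewness of the scores.

**Lemma 5.8.** *For every $c_0>0$ there are $\eta_0\in(0,1/2]$ and $c>0$ with the following property. Let $f_0$ be a positive density, and let $g_1,\dots,g_k$ have disjoint supports and integral zero. Suppose that $f_0+\sum_i\theta_ig_i\in\Theta$ for all $\theta\in\{0,1\}^k$, and that*

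$$
|g_i|\le\eta_0f_0,\qquad n\int\frac{g_i^2}{f_0}\le1,\qquad\kappa_i:=n\int\frac{g_i^3}{f_0^2}\ge c_0\,n\int\frac{|g_i|^3}{f_0^2}>0 .
$$

*Then $\delta_n(\Theta)\ge c\,(1\wedge\|\kappa\|)-C\sqrt{k\log n/n}$.*

*Proof.* Restrict the experiments to these $2^k$ densities. Lemma 5.6(ii) with $\hat f=f_0$ gives $\Delta(\mathcal D_n,\mathcal P_n)\lesssim\sqrt{k\log n/n}$. It therefore suffices to bound both deficiencies between $\mathcal P_n$ and $\mathcal G_n$. Append independent observations $\zeta_i\sim\mathcal N(\theta_i,1)$ to both experiments, which cannot increase the deficiencies. Let the $\theta_i$ be independent a priori, with probabilities $\pi_0,\pi_1$ and $\sigma=\log(\pi_1/\pi_0)\in\{-1,1\}$.

*One coordinate.* Fix $i$, and put $\lambda=nf_0\,dx$, $u=g_i/f_0$, $w=2(\sqrt{1+u}-1)$ and $\mu_4=\int u^4d\lambda$. For $t\in\mathbb R$, write $z=\frac12+\mathrm it$ and $q=\frac14+t^2$. The identity $e^{-|x|/2}=\frac1{2\pi}\int e^{\mathrm itx}q^{-1}dt$ shows that the Bayes error for $\theta_i$ is

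$$
\rho_i=\frac{\sqrt{\pi_0\pi_1}}{2\pi}\int e^{\mathrm i\sigma t}e^{-q/2}A(t)\,\frac{dt}q .
$$

Here $e^{-q/2}$ comes from $\zeta_i$, and $A(t)=\int dP_0^{1-z}dP_1^z$ is the Hellinger transform of the observations on the support of $g_i$. In the two experiments,

$$
A_P=\exp\int\big((1+u)^z-1-zu\big)d\lambda,\qquad A_G=\exp\Big(-\frac q2\int w^2d\lambda\Big).
$$

By Taylor expansion, the exponents differ by $-\mathrm itq\kappa_i/6+O((1+t^4)\mu_4)$. Both have nonpositive real part, and $\kappa_i^2\le\mu_4\le1$. Hence

$$
A_P-A_G=-\mathrm itq\kappa_iA_G/6+O((1+t^8)\mu_4),
$$

and consequently

$$
\rho_i^P-\rho_i^G=\frac{\sqrt{\pi_0\pi_1}}{12\pi}\,\kappa_i\int t\sin(\sigma t)\exp\Big(-\frac q2\Big(1+\int w^2d\lambda\Big)\Big)dt+O(\mu_4).
$$

As $\int w^2d\lambda\le4$, the integral has the sign of $\sigma$ and is bounded away from zero. Also $\mu_4\le\eta_0\kappa_i/c_0$. For small $\eta_0$, we conclude that $\sigma(\rho_i^P-\rho_i^G)\ge c_1\kappa_i$ for all $i$.

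*All coordinates.* By the choice of $\sigma$, either experiment can be made the one with the larger errors. Let $\rho_i'$ be the errors of the other experiment. With $\Psi$ the standard normal distribution function, consider the loss

$$
\Psi\Big(\|\kappa\|^{-1}\sum_i\kappa_i\big(\mathbf 1\{\hat\theta_i\ne\theta_i\}-\rho_i'\big)\Big).
$$

The loss increases in each error indicator, and the $\theta_i$ are independent a posteriori. Thus the coordinatewise Bayes rule is optimal. Under this rule, the indicators are independent Bernoulli variables with means $\rho_i$.

Let $R(s)$ be the expected loss when the means are $\rho_i'+sc_1\kappa_i$, for $0\le s\le s_0=1\wedge\|\kappa\|^{-1}$. The two Bayes risks differ by at least $R(s_0)-R(0)$. Let $U_i$ be the argument of $\Psi$ with the $i$th indicator set to zero. It has bounded mean and variance, so

$$
R'(s)=\sum_ic_1\kappa_i\,\mathbb E\big[\Psi(U_i+\kappa_i/\|\kappa\|)-\Psi(U_i)\big]\ge c\|\kappa\|.
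$$

The deficiency dominates the difference of Bayes risks for a loss with values in $[0,1]$, which proves the claim. ∎

**Proof of Theorem 3.1.** We apply Lemma 5.8 with $f_0=2\varepsilon+(1-2\varepsilon)\phi$ for a fixed smooth density $\phi$. The perturbations carry a small constant factor $c_1$, which makes the first two conditions of the lemma hold. For $L\ge L_0$, all hypotheses then belong to $\Theta_\varepsilon$. In each case below, $k\log n/n\to0$ and $\kappa_i^2n/\log n\to\infty$ uniformly in $\varepsilon$. The subtracted term in Lemma 5.8 is therefore negligible.

(i) By monotonicity in $\varepsilon$, we may assume $\varepsilon\ge n^{-\beta/(\beta+d)}$, since $R_n^\circ\ge1$ at that value. Let $\phi$ vanish on $\{x_1\le1/2\}$, and put $h=(\varepsilon/n)^{1/(2\beta+d)}$, so that $h^\beta\le\varepsilon$. Take a smooth $\psi$ with compact support in $(0,1)^d$, $\int\psi=0$ and $\int\psi^3>0$. Place $k\asymp h^{-d}$ disjoint translates of $c_1h^\beta\psi(\cdot/h)$ in $\{x_1\le1/2\}$. Then $\kappa_i\asymp h^\beta/\varepsilon$ and $\|\kappa\|^2\asymp R_n^\circ(\varepsilon)$.

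(ii) Put $h=n^{-1/(2\beta+d-1)}$, and let $c_2$ be a small constant. If $\varepsilon>c_2h$, then $R_n^\partial\lesssim R_n^\circ$ and (i) applies. If $\beta<1$, then $d=1$ and $1\wedge R_n^\partial\le R_n^\circ$, so (i) applies again. In the remaining case, put $\varepsilon_1=h^\beta/\sqrt{\log n}$ and suppose first that $\varepsilon_1\le\varepsilon\le c_2h$.

Take $\phi=2x_1$ and $\psi(x)=\psi_1(x_1)\psi_2(x_2,\dots,x_d)$. Here $\psi_1$ is smooth, vanishes near $1$, and satisfies $\psi_1(0)=1$ and $\int_0^1\psi_1=0$. The factor $\psi_2$ is a nonnegative smooth bump, omitted if $d=1$. Place $k\asymp h^{1-d}$ disjoint translates of $c_1\varepsilon_1\psi(\cdot/h)$ along the face $x_1=0$. Since $f_0\asymp\varepsilon+x_1$,

$$
n\int\frac{g_i^2}{f_0}\lesssim c_1^2n\varepsilon_1^2h^{d-1}\log(h/\varepsilon)\lesssim c_1^2 .
$$

For small $c_2$, the third moments are dominated by the region near the face where $\psi_1>0$. This gives the third condition of the lemma, and

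$$
\kappa_i\asymp\frac{n\varepsilon_1^3h^{d-1}}\varepsilon=\frac{h^\beta}{\varepsilon(\log n)^{3/2}},\qquad\|\kappa\|^2\asymp\frac{R_n^\partial(\varepsilon)}{(\log n)^3}.
$$

For $\varepsilon<\varepsilon_1$, use the bound at $\varepsilon_1$. There $\|\kappa\|^2\asymp h^{1-d}(\log n)^{-2}$, which tends to infinity if $d\ge2$.

(iii) It suffices to treat $\varepsilon=n^{-2/3}$. Take $\phi=12(x-\frac12)^2$, $k=1$ and $g_1=c_1\varepsilon\psi$, where $\psi$ is smooth with $\int\psi=0$ and $\psi(\frac12)=1$. The second and third moments are dominated by a neighborhood of $\frac12$. They are of order $c_1^2n\varepsilon^{3/2}=c_1^2$ and $c_1^3n\varepsilon^{3/2}=c_1^3$, respectively. ∎

**Proof of Theorem 3.4.** Put $\Phi=\sup_\Theta\Phi_n$. Every cube with $r^{\beta+d}\le1/n$ is unresolved, so $\Phi\gtrsim n^{-2}$. Lemmas 5.5 and 5.6(i), together with (5.3), give

$$
\Delta(\mathcal P_n,\mathcal G_n)^2\lesssim(\log n)^4\Phi .
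$$

Every point with $\omega>0$ lies in a cell, whence $\sup(\omega/f_0)^2\lesssim\Phi$. We may assume $\Phi$ so small that $\omega\le f_0/2$. Then $\int(f-f_0)^2/f\lesssim\Phi$ on $\mathcal N(f_0)$. Lemmas 5.3 and 5.6(ii) yield $\Delta(\mathcal D_n,\mathcal P_n)^2\lesssim\Phi\log n$. ∎

**Proof of Theorem 3.5.** The lower bound follows from Theorem 3.1. For the upper bound, we may assume $\varepsilon\ge N^{-\beta/(\beta+d)}$, since otherwise $R_N^\circ(\varepsilon)\ge1$ and the claim is trivial. Fix $f\in\Theta_\varepsilon$ and a large constant $C_3$. Call $Q$ *steep* if $M_Q>4m_Q$ and $M_Q>C_3r^\beta$, and *tame* otherwise.

*Tame cubes.* Here $M_Q\lesssim m_Q+r^\beta$. If $Q$ is also unresolved, then $Nr^{2\beta+d}\lesssim m_Q+r^\beta$. Because $m_Q\ge N^{-\beta/(\beta+d)}$, this implies $r\lesssim(m_Q/N)^{1/(2\beta+d)}$ and $r^\beta\lesssim m_Q$. In particular, $f\asymp m_Q$ on $Q$. These cubes contribute to $\Phi_n(f)$ at most

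$$
C\int\sum_{r\lesssim(f(x)/N)^{1/(2\beta+d)}}\frac{r^{2\beta-d}}{f(x)^2}\,dx\lesssim N^{-\frac{2\beta-d}{2\beta+d}}\int f^{-\frac{2\beta+3d}{2\beta+d}}\le R_N^\circ(\varepsilon). \tag{5.4}
$$

*Steep cubes.* For $\beta\le1$ and large $C_3$, there are none. Let $\beta>1$, and consider the steep cubes of side $r$ with $F/2<M_Q\le F$, where $F$ is a power of $2$. The oscillation of $f$ on such a cube is at least $3F/8$. Hence $\sup_Q|\partial_if|\gtrsim F/r$ for some $i$, and in particular $F\lesssim r$.

The function $\partial_if$ differs from a polynomial by $O(r^{\beta-1})=O(F/(C_3r))$ on $Q$. For large $C_3$, (2.4) shows that $|\partial_if|\ge cF/r$ on half of $Q$. Apply Lemma 5.7 with $\sigma=cF/r$ on all lines parallel to the axes, and integrate. Each of the cubes contributes at least $cFr^{d-1}$ to the sum of these integrals, so their number is at most

$$
Cr^{1-d}(r/F)^{1/(\beta-1)} .
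$$

If one of them is unresolved, then $\varepsilon\vee Nr^{2\beta+d}\lesssim F\lesssim r$. This forces $r\lesssim h_\partial:=N^{-1/(2\beta+d-1)}$. After summation over $F$, the steep cubes contribute at most

$$
C\sum_{r\lesssim h_\partial}\varepsilon^{-2}r^{2\beta-d+1}\Big(\frac r{\varepsilon\vee Nr^{2\beta+d}}\Big)^{1/(\beta-1)} .
$$

Put $h_\circ=(\varepsilon/N)^{1/(2\beta+d)}$. For $r\le h_\circ$, the term equals $\varepsilon^{-2}r^{2\beta-d}(r^\beta/\varepsilon)^{1/(\beta-1)}$. As $h_\circ^\beta\le\varepsilon$, these terms sum to $O(R_N^\circ(\varepsilon))$.

For $h_\circ\le r\lesssim h_\partial$, the term is a constant times a power of $r$. It is at most $R_N^\circ(\varepsilon)$ at the left end of this range, and of order $R_N^\partial(\varepsilon)$ at the right end. There are $O(\log n)$ such terms. Altogether,

$$
\Phi_n(f)\lesssim\big(R_N^\circ(\varepsilon)+R_N^\partial(\varepsilon)\big)\log n\lesssim R_n(\log n)^2,
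$$

and Theorem 3.4 completes the proof. ∎

**Proof of Corollary 3.6.** For flat $f$, Taylor expansion at a minimizer and Young's inequality give $M_Q\lesssim m_Q+r^\beta$ for every cube. If $\min f\ge N^{-\beta/(\beta+d)}$, the argument for (5.4) therefore bounds all of $\Phi_n(f)$ by the middle expression in (5.4). Otherwise, $f\lesssim N^{-\beta/(\beta+d)}$ on a cube of side of order $N^{-1/(\beta+d)}$. That expression is then bounded away from zero, and the claim is trivial. ∎

**Proof of Theorem 4.1.** Nonequivalence for $a>a^*$ follows from Theorem 3.1. If $a<a^*$ and either $d\ge2$ or $\beta\le5/2$, then $R_n$ decays polynomially and Theorem 3.5 applies. There remains the case

$$
d=1,\qquad\beta>5/2,\qquad a<a^*.
$$

Constants may now depend on $a$. Write $\varepsilon=\varepsilon_n=n^{-2/3+\vartheta}$ with $\vartheta>0$. Both $R_N^\circ(\varepsilon)$ and $1/(N\varepsilon^{1/a^*})$ decay polynomially, and $\varepsilon\ge N^{-\beta/(\beta+1)}$.

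Theorem 1 of Ray and Schmidt-Hieber (2018), applied with smoothness one, gives $\Delta(\mathcal D_n,\mathcal P_n)^2\lesssim n^{-1/2}\log^2n$ on any ball of Lipschitz densities on $[0,1]$. By Lemma 5.6(i), it thus suffices to prove $\Delta_{\rm loc}\to0$. Fix $f_0\in\Theta_\varepsilon$, put $\Lambda=(\log n)^7$, and call $x$ *exceptional* if

$$
|f_0'(x)|\ge nf_0(x)^2/\Lambda .
$$

*Step 1: the cells containing a nonexceptional point have total weight $O((\log n)^{-5})$.* Tame cubes contribute $O(R_N^\circ(\varepsilon))$ by (5.3) and (5.4).

Next consider the steep cubes of side $r$ with $F/2<M_Q\le F$ whose concentric triple $3Q$ lies in $[0,1]$. Polynomial approximation and the equivalence of norms on polynomials give $|f_0^{(k)}|\lesssim Fr^{-k}$ on $3Q$ for $k\le2$. Reflect a maximizer on $\bar Q$ about a minimizer. Since $f_0\ge0$, the corresponding second difference is at least $M_Q-2m_Q\ge F/4$. Thus $\sup_{3Q}|f_0''|\gtrsim F/r^2$, and in particular $F\lesssim r^2$. For large $C_3$, (2.4) gives $|f_0''|\gtrsim F/r^2$ on half of $3Q$. Lemma 5.7, applied to $f_0'$, bounds the number of these cubes by $C/\varrho$, where

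$$
\varrho=(F/r^2)^{1/(\beta-2)},\qquad r\lesssim\varrho\lesssim1 .
$$

Let $x$ belong to a cell of level $t$ in such a cube, so that $t\le F\lesssim\varrho^\beta$. Put $w=r\sqrt{t/F}$, and note that $\sqrt t\lesssim w\le r$. For $|y|\le w$, the bound on $f_0''$ gives $f_0(x+y)+f_0(x-y)\lesssim t$. Hence $f_0\lesssim t$ on $[x-w,x+w]$, and Lemma 5.4(i) yields

$$
Nr^{2\beta}w\lesssim t+r^\beta .
$$

Here $r^\beta\le t$, because otherwise $Nt^{3/2}\lesssim1$, which is false for large $n$. So $Nr^{2\beta}\lesssim\sqrt t\,\varrho^{(\beta-2)/2}$. The cells with given $(r,F,t)$ therefore have total weight at most

$$
\frac{Cr^{2\beta}}{t^2\varrho}\lesssim\frac{\varrho^{(\beta-4)/2}}{Nt^{3/2}}\lesssim\frac1{Nt^{\max\{3/2,\,1+2/\beta\}}}\lesssim\frac1{N\varepsilon^{1/a^*}} .
$$

The last step uses $1+2/\beta\le(2\beta+3)/(2\beta-1)$. There are $O(\log^3n)$ triples $(r,F,t)$, so this contribution decays polynomially.

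The remaining cubes touch an endpoint, and there are at most two of each size. Let $x$ be a nonexceptional point of a cell of level $t$ in such a cube, and put $w=\sqrt t\wedge(t/|f_0'(x)|)$. Then $ntw\ge\Lambda/4$, and $f_0\lesssim t$ within distance $w$ of $x$. Lemma 5.4(i) gives

$$
Nr^{2\beta}(w\wedge r)\lesssim t+r^\beta .
$$

The weight is therefore $O(\log n/\Lambda)$ if $w\le r$, and $O(R_N^\circ(\varepsilon))$ if $w>r$. Summing geometrically over $r$, and then over the $O(\log n)$ values of $t$, completes Step 1.

*Step 2: exceptional points lie near an endpoint.* Let $x$ be exceptional, with $s=f_0'(x)>0$ and $t=f_0(x)$. Negative slopes are treated symmetrically at the right endpoint. We have

$$
t/s^2\le\Lambda^2/(n^2\varepsilon^3)\to0 .
$$

If $x\ge2t/s$, Taylor's formula would give $f_0(x-2t/s)<0$. Hence $x<2t/s$, and $s_0:=f_0'(0)=s(1+o(1))$. Introduce the units

$$
y=(ns_0)^{-1/2},\qquad\alpha=s_0y,\qquad\text{so that }n\alpha y=1 .
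$$

From $t\le\sqrt{\Lambda s/n}$, we get $f_0(0)\le2\sqrt\Lambda\,\alpha$ and $x\le\Lambda y$. Thus all exceptional points with positive slope lie in $E=[0,\Lambda y]$. Moreover, $s_0\ge n\varepsilon^2/(2\Lambda)$ implies $y\le n^{-2\vartheta}s_0$ for large $n$.

*Step 3: the observations on $E$ are asymptotically redundant.* Put $x_1=n^\vartheta y$. Then $x_1^2\le\alpha$, and $f_0'=s_0(1+o(1))$ on $[0,x_1]$. We claim that

$$
\omega\lesssim\alpha\sqrt{\log n}\qquad\text{on }[0,x_1].
$$

Indeed, let a point of this interval belong to a cell of side $r$. If $r\le x_1$, then $r^\beta\le x_1^2\le\alpha$. If $r>x_1$, the cube contains $[0,x_1]$, and Lemma 5.4(i) gives $Nr^{2\beta}x_1\lesssim s_0x_1+r^\beta$. This implies $r^\beta\lesssim\alpha\sqrt{\log n}$.

Let $f\in\mathcal N(f_0)$ and $e=f-f_0$. As $e''$ is bounded, the claim yields $|e'|\lesssim\alpha\sqrt{\log n}/x_1=o(s_0)$ on $[0,x_1]$. Consequently,

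$$
f(x)\ge s_0x/2\ \text{ on }[0,x_1],\qquad|e-e(0)|\lesssim\alpha n^{-\vartheta/2}\sqrt{\log n}\ \text{ on }[0,n^{\vartheta/2}y].
$$

On $J=(\Lambda y,n^{\vartheta/2}y]$, we have $f_0(x)\asymp s_0x$ and $|e|/f_0\lesssim\sqrt{\log n}/\Lambda$. Also $V:=\int_Jf_0^{-1}\asymp(\log n)/s_0$. In $\mathcal P_{n/2}$ and $\mathcal G_{n/2}$, respectively, estimate $e(0)$ by

$$
\hat e=\frac1V\int_J\frac{(2/n)\,d\Pi-f_0\,dx}{f_0},\qquad\hat e=\frac1V\int_J\frac{dY-2\sqrt{f_0}\,dx}{\sqrt{f_0}} .
$$

Both estimators have variance $O(1/(nV))=O(\alpha^2/\log n)$ and bias $O(\alpha\log n/\Lambda)$. Hence $z=\sup_E|\hat e-e|$ satisfies $\mathbb Ez^2\lesssim\alpha^2/\log n$.

Discard the observations on $E$, and regenerate them from $(f_0+\hat e)_+$. By (2.1), the conditional squared Hellinger error is at most

$$
n\int_E\min\Big\{z,\frac{z^2}f\Big\}\le nzy+\frac{2nz^2}{s_0}\log\Lambda=\frac z\alpha+2\Big(\frac z\alpha\Big)^2\log\Lambda .
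$$

Its expectation tends to zero, uniformly in $f_0$ and $f$.

Let $U$ be $[0,1]$ with $E$ and its analog at the right endpoint removed, whenever the corresponding exceptional points exist. By Step 3, each of the two local experiments is within distance $o(1)$ of its restriction to $U$. By Step 2, $U$ contains no exceptional point. By Step 1 and Lemma 5.5, the squared distance between the two restrictions is $O(1/\log n)$. Hence $\Delta_{\rm loc}\to0$. ∎
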